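\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\e{\mathrm e}
\renewcommand\d{\mathrm d}
\newcommand\ee{\varepsilon}
\newcommand\cE{\mathcal E}
\newcommand\Bp{\mathscr B_b^+}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title[Sharp Gradient Estimate and Harnack Inequality]
{Sharp Gradient Estimate and Harnack Inequality under Local Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy gradient estimate and the Harnack inequality with power are proved
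on arbitrary complete Riemannian manifolds with the optimal constants known
under a global curvature bound, up to an explicit remainder which is
exponentially small for short time. Only the geometry of one ball is used, and
the radius needed for this ball is determined exactly.
\end{abstract}

\maketitle

\section{The main results}
\label{sec:1}

Throughout, $M$ is a connected complete Riemannian manifold of dimension $d$
without boundary, $\rho$ is its distance, and $\rho_x=\rho(x,\cdot)$. Given a
$C^1$ vector field $Z$, we write $P_t$ for the Dirichlet (minimal) semigroup of
$L=\Delta+Z$; the diffusion may explode. Put $\Ric_Z=\Ric-\nabla Z$ and
$$\Ent_tf=P_t(f\log f)-P_tf\log P_tf,\qquad f\in\Bp,$$
where $\Bp$ consists of the bounded non-negative measurable functions. Our
question is how much of the geometry enters the gradient and Harnack
inequalities for $P_t$, and with which constants.

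If $\Ric_Z\ge-K$ on all of $M$, then Wang's Harnack inequality and its
infinitesimal form (see \cite{W97,W13}) state that, for $\alpha>1$ and
$\delta>0$,
\begin{equation}\label{global}
\begin{split}
(P_tf(x))^\alpha&\le P_tf^\alpha(y)
\exp\Big\{\frac{\alpha\rho(x,y)^2}{\alpha-1}\,\kappa(t)\Big\},\\
|\nabla P_tf|&\le\delta\Ent_tf+\frac{\kappa(t)}\delta\,P_tf,
\qquad\text{where}\quad \kappa(t):=\frac{K}{2(1-\e^{-2Kt})},
\end{split}
\end{equation}
and $\kappa(t)=1/(4t)$ if $K=0$. These are the best constants for
$L=\Delta+Kx\cdot\nabla$ on~$\R^d$. After treating curvature unbounded below
under growth conditions in \cite{ATW06}, Arnaudon, Thalmaier and Wang
\cite{ATW09} dropped all curvature assumptions. For gradient drifts they proved
\begin{equation}\label{ATW}
|\nabla P_tf|(x)\le\delta\Ent_tf(x)+\Big(F(\delta\wedge1,x)
\Big(\frac1{\delta(t\wedge1)}+1\Big)+\frac{2\delta}\e\Big)P_tf(x)
\end{equation}
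and deduced a Harnack inequality with power. The continuous function $F$ is not
explicit, and it multiplies the singular term $1/t$. It comes from Dirichlet
heat kernel estimates on a domain containing $B(x,320/(\delta\wedge1))$.

In \cite{ATW14} the same authors obtained explicit local constants for the
log-Harnack inequality and the $L^2$-gradient estimate, which correspond to the
limits $\alpha\to\infty$ and $\delta\to\infty$. There $\kappa(t)$ is corrected
by a multiple of $(\e^{2Kt}-1)/(2K)$, which is of order $t$ for short time. We
know of no earlier result giving the sharp leading term for finite $\alpha$ or
$\delta$ without a global assumption.

We show that \eqref{global} itself holds on every complete manifold, up to an
exponentially small remainder. The hypothesis concerns a single open ball: for
some $K\in\R$ and $N\ge6$,
\begin{equation}\label{H}
\Ric_Z\ge-K\ \text{ on }B(x,R),\qquad
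L\rho_x^2\le2N\ \text{ on }B(x,R)\setminus\cut(x).
\end{equation}
Every ball admits such constants. Indeed, $K$ exists by compactness, and by
Lemma~\ref{L2.1} one may take
\begin{equation}\label{N}
N=6\vee\Big(d+\tfrac13K^+R^2+R\sup_{B(x,R)}|Z|\Big).
\end{equation}
For $t,b>0$ the remainder is
\begin{equation}\label{E}
\cE_N(t,b):=\frac1{b^2}\min\Big\{N\e^{-b^2/(4Nt)},\
C_N\Big(1+\frac{b^2}t\Big)^{\frac{N+3}2}\e^{-b^2/(4t)}\Big\},
\end{equation}
where $C_N$ depends only on $N$ and is fixed in Lemma \ref{L2.4}.

\begin{thm}\label{T1.1}
Assume \eqref{H}. For all $\delta>2/R$, $t>0$ and $f\in\Bp$,
\begin{equation}\label{grad}
|\nabla P_tf|(x)\le\delta\Ent_tf(x)
+\frac{\kappa(t)+\cE_N(t,R-2/\delta)}\delta\,P_tf(x).
\end{equation}
\end{thm}

Given any $\delta>0$, take $K,N$ for the radius $R=1+2/(\delta\wedge1)$. Since
$\kappa(t)\le\frac1{4t}+\frac{K^+}2$, we get
$$|\nabla P_tf|(x)\le\delta\Ent_tf(x)
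+\frac1\delta\Big(\frac1{4t}+\frac{K^+}2+N\e^{-1/(4Nt)}\Big)P_tf(x).$$
Thus \eqref{ATW} holds with $F=\frac14+\frac12K^++N$ and without the term
$2\delta/\e$. More importantly, the coefficient of $1/t$ is the Euclidean one,
whatever $M$, $Z$ and $x$ are.

\begin{thm}\label{T1.2}
Assume \eqref{H}. Let $y\in B(x,R)$ and $\alpha>(1+\rho(x,y)/R)^2$, so that
$$b:=R-\rho(x,y)\max\Big\{1,\frac1{\sqrt\alpha-1}\Big\}>0.$$
Then for all $t>0$ and $f\in\Bp$,
\begin{equation}\label{harnack}
(P_tf(x))^\alpha\le P_tf^\alpha(y)\exp\Big\{\frac{\alpha\rho(x,y)^2}{\alpha-1}
\big(\kappa(t)+\cE_N(t,b)\big)\Big\}.
\end{equation}
Consequently, if $\inf f>0$, then
\begin{equation}\label{logH}
\begin{split}
P_t\log f(x)&\le\log\big(P_tf(y)+1-P_t1(y)\big)\\
&\quad+\rho(x,y)^2\big(\kappa(t)+\cE_N(t,R-\rho(x,y))\big).
\end{split}
\end{equation}
\end{thm}

Inequality \eqref{logH} is of the type proved in \cite{ATW14}, but its
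remainder is exponentially small as $t\to0$ and stays bounded as $t\to\infty$.

The next theorem shows that the ranges of $\delta$, $\alpha$ and $y$ above are
exact, even for flat balls, and that the factor $4$ in $\e^{-b^2/(4t)}$ cannot
be lowered.

\begin{thm}\label{T1.3}
Let $d\ge2$, $R,t>0$ and $Z=0$. Let $\mathscr M$ be the class of pairs $(M,x)$
such that $M$ is complete of dimension $d$ and $B(x,R)$ is a Euclidean ball
with centre $x$ and radius $R$. In {\rm(1)--(3)}, each assumed inequality is
required for all $(M,x)\in\mathscr M$ and all $f\in\Bp$, with the same finite
constant $C\ge0$.
\begin{enumerate}
\item Let $\delta>0$. If $|\nabla P_tf|(x)\le\delta\Ent_tf(x)+CP_tf(x)$, then
$\delta>2/R$.
\item Let $\alpha>1$, $r>0$. If $(P_tf(x))^\alpha\le CP_tf^\alpha(y)$ whenever
$\rho(x,y)=r$, then $r<R$ and $\alpha>(1+r/R)^2$.
\item If $|\nabla P_tf|(x)\le\delta\Ent_tf(x)+\frac1\delta(\frac1{4t}+C)P_tf(x)$
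for all large $\delta$, then
$$C\ge\frac1{4t^2}\int_0^t\erfc\Big(\frac R{2\sqrt s}\Big)\d s.$$
The right-hand side is $\e^{-(1+o(1))R^2/(4t)}$ as $t\to0$.
\item For every function $\omega\colon{]1,\infty[}\to{]0,\infty[}$ there are a
complete $d$-dimensional manifold, points $x,y$ at distance $1$, numbers
$\alpha_j\downarrow1$ and $f_j\in\Bp$ such that
$(P_tf_j(x))^{\alpha_j}>\omega(\alpha_j)P_tf_j^{\alpha_j}(y)$ for all $j$.
\end{enumerate}
\end{thm}

By (4), the function $F$ in \eqref{ATW} cannot in general be chosen independent
of~$\delta$. Otherwise the proof of \cite[Theorem 1.2]{ATW09} would give a
Harnack constant $\e^{c/(\alpha-1)}$ for $\alpha\le2$ and fixed $t,x,y$.

\begin{rem}
For $Z=0$ the leading term of \eqref{grad} is sharp at every point of every
non-compact complete manifold. More precisely, the least constant $C^*_t$ with
$|\nabla P_tf|(x)\le\delta\Ent_tf(x)+C^*_tP_tf(x)$ on $\Bp$ satisfies
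$$\lim_{t\to0}tC_t^*=\frac1{4\delta},\qquad\delta>0,\ x\in M.$$
The upper bound follows from Theorem \ref{T1.1}. For the lower bound we use
that the heat kernel of a complete manifold satisfies, for $z\notin\cut(x)$ and
$t\to0$,
$$4t\log p_t(x,z)\to-\rho(x,z)^2,\qquad
4t\nabla_x\log p_t(x,z)\to-\nabla_x\rho(x,z)^2$$
(Varadhan's formula and \cite{CLW}). Let $\gamma$ be a unit speed ray from $x$.
By Egorov's theorem, each neighbourhood of $\gamma(1/\delta)$ contains a set
$A$ of positive volume on which both limits are uniform. The choice $f=1_A$
gives
$C_t^*\ge\langle\nabla\log P_tf(x),\dot\gamma(0)\rangle+\delta\log P_tf(x)$.
Letting $t\to0$ and then shrinking the neighbourhood, we find
$\liminf tC_t^*\ge\frac1{2\delta}-\frac1{4\delta}$.
\end{rem}

The proof reverses the order of \cite{ATW09}: the Harnack inequality comes
first, and the gradient estimate is its derivative (for this passage compare
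\cite[Chapter 1]{W13}). We use a two-point maximum principle, which is the
analytic counterpart of the parallel coupling in \cite{ATW06}. Such principles
were applied to moduli of continuity in \cite{AC} and to global Harnack
inequalities of Li--Yau type in \cite{AHS}. Localizing by a weight which blows
up at the boundary goes back to \cite{TW,ATW14}, and our barriers are parabolic
relatives of those of Keller and Osserman \cite{Ke,Os}. The new ingredient is
to let the radius of the localizing ball decrease linearly with the distance
between the two points, at the exact rate permitted by $\alpha$.

Section \ref{sec:2} contains the geometric lemmas, the barriers, and a
one-dimensional limit theorem needed for the examples. In Section \ref{sec:3}
we prove a Harnack inequality for sub- and supersolutions on a ball. The three
theorems are proved in Section~\ref{sec:4}. The Appendix derives a sharp form
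of the Souplet--Zhang estimate.

\section{Some preparations}
\label{sec:2}

In this section and the next, the centre of the ball is called $o$, and
$B=B(o,R)$. The first three lemmas are standard comparison arguments, given in
the form we need.

\begin{lemma}\label{L2.1}
If $\Ric_Z\ge-K$ on $B$, then
$L\rho_o^2\le2(d+\frac13K^+R^2+R\sup_B|Z|)$ on $B\setminus\cut(o)$.
\end{lemma}

\begin{proof}
At $o$ we have $L\rho_o^2=2d$. Let $\gamma\colon[0,\sigma]\to B$ be the unit
speed minimal geodesic from $o$ to a point $z\notin\cut(o)\cup\{o\}$. By the
index lemma,
\begin{align*}
\Delta\rho_o(z)&\le\frac{d-1}\sigma
-\int_0^\sigma\frac{s^2}{\sigma^2}\Ric(\dot\gamma,\dot\gamma)\,\d s\\
&\le\frac{d-1}\sigma+\int_0^\sigma\frac{s^2}{\sigma^2}
\Big(K-\frac{\d}{\d s}\langle Z,\dot\gamma\rangle\Big)\d s.
\end{align*}
Integration by parts gives $L\rho_o(z)\le(d-1)/\sigma+K\sigma/3+\sup_B|Z|$. Now
use $L\rho_o^2=2+2\rho_oL\rho_o$.
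\end{proof}

\begin{lemma}\label{L2.2}
Assume \eqref{H} for $B$. For every $x_0\in B$ and $\eta>0$ there is a smooth
function $\psi\ge\rho_o^2$ near $x_0$ such that
$$\psi(x_0)=\rho_o(x_0)^2,\qquad|\nabla\psi|(x_0)=2\rho_o(x_0),\qquad
L\psi(x_0)\le2N+\eta.$$
\end{lemma}

\begin{proof}
If $x_0\notin\cut(o)$, take $\psi=\rho_o^2$. Otherwise we use Calabi's device
\cite{Ca}. Let $\gamma\colon[0,\sigma]\to B$ be a unit speed minimal geodesic
from $o$ to $x_0$. The function
$\varrho_\ee=\ee+\rho(\gamma(\ee),\cdot)$ dominates $\rho_o$, equals $\rho_o$
on $\gamma(]\ee,\sigma])$, and is smooth near this arc. Along the arc, Bochner's
formula gives
$$\frac\d{\d s}L\varrho_\ee(\gamma(s))
=-|\Hess\varrho_\ee|^2-\Ric_Z(\dot\gamma,\dot\gamma)\le K.$$
For $0<s<\sigma$ the distance is smooth near $(o,\gamma(s))$. Hence
$$\limsup_{\ee\to0}L\varrho_\ee(x_0)\le L\rho_o(\gamma(s))+K(\sigma-s)
\le\frac{N-1}s+K(\sigma-s).$$
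Letting $s\uparrow\sigma$, we see that $\psi=\varrho_\ee^2$ works for small
$\ee$.
\end{proof}

Let $\gamma\colon[0,r]\to M$ be a unit speed minimal geodesic from $y_0$ to
$x_0\ne y_0$, and let $e_1,\dots,e_d$ be a parallel orthonormal frame along it
with $e_d=\dot\gamma$. Put
$$c_i(\tau)=\big(\exp_{x_0}(\tau e_i(r)),\exp_{y_0}(\tau e_i(0))\big).$$
For a $C^2$ function $G(x,y)$ near $(x_0,y_0)$ define
$$\mathcal AG=\sum_{i=1}^d(G\circ c_i)''(0)
+\langle Z(x_0),\nabla_xG(x_0,y_0)\rangle
+\langle Z(y_0),\nabla_yG(x_0,y_0)\rangle.$$
On functions of $x$ alone or of $y$ alone, $\mathcal A$ acts as $L$. If
$(x_0,y_0)$ is a local maximum of $G$, then $\mathcal AG\le0$.

\begin{lemma}\label{L2.3}
Suppose $\Ric_Z\ge-K$ along $\gamma$. There is a smooth function $\ell\ge\rho$
near $(x_0,y_0)$ such that, at this point,
$$\ell=r,\quad\nabla_x\ell=\dot\gamma(r),\quad\nabla_y\ell=-\dot\gamma(0),\quad
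(\ell\circ c_i)'(0)=0,\quad\mathcal A\ell\le Kr.$$
\end{lemma}

\begin{proof}
For $(x,y)$ near $(x_0,y_0)$, let $a_0,a_1$ be the small parallel fields along
$\gamma$ with $y=\exp_{y_0}a_0(0)$ and $x=\exp_{x_0}a_1(r)$. Define $\ell(x,y)$
as the length of the curve
$$s\mapsto\exp_{\gamma(s)}\big((1-\tfrac sr)a_0(s)+\tfrac sra_1(s)\big),
\qquad s\in[0,r].$$
Then $\ell$ is smooth, $\ell\ge\rho$ and $\ell(x_0,y_0)=r$. The first variation
formula gives the gradients, and hence $(\ell\circ c_i)'(0)=0$. The variation
belonging to $c_i$ is $\exp_{\gamma(s)}(\tau e_i(s))$. Its variation field is
parallel and its transversal curves are geodesics. By the second variation
formula,
$$\mathcal A\ell=-\int_0^r\Ric(\dot\gamma,\dot\gamma)\,\d s
+\langle Z,\dot\gamma\rangle\Big|_0^r
=-\int_0^r\Ric_Z(\dot\gamma,\dot\gamma)\,\d s\le Kr.\qedhere$$
\end{proof}

We turn to the barriers. Below, $b$ stands for a radius and $\zeta$ for the
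squared distance to $o$. Let $S=\{(b,\zeta):b\ge0,\ 0\le\zeta\le b^2\}$. A
\emph{barrier} is a continuous function
$w\colon{]0,\infty[}\times S\to{]0,\infty]}$ which is infinite where
$\zeta=b^2$, is smooth on $\{w<\infty\}$ (up to $\zeta=0$), and satisfies there
\begin{gather}
w_\zeta\ge0,\qquad-w_b\ge2\sqrt\zeta\,w_\zeta,\label{B1}\\
2Nw_\zeta+4\zeta w_{\zeta\zeta}\le w_t+\frac{2w}t+4w^2.\label{B2}
\end{gather}
Subscripts denote partial derivatives.

\begin{lemma}\label{L2.4}
Let $N\ge6$. The constant $C_N$ in \eqref{E} can be chosen so that for all
$t_0,b_0>0$ some barrier satisfies $w(t_0,b_0,0)\le\cE_N(t_0,b_0)$.
\end{lemma}

\begin{proof}
(a) Put $\phi=b-\zeta/b$, with $\phi=0$ if $b=0$. This is a continuous function
on $S$ which vanishes exactly where $\zeta=b^2$. Define
$$w=h(t,\phi):=\frac N{\phi^2}\,\e^{-\xi},\qquad\xi=\frac{\phi^2}{4Nt}.$$
Since $h_\phi<0$, we have $w_\zeta=|h_\phi|/b$ and
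$-w_b=(1+\zeta/b^2)|h_\phi|$, which gives \eqref{B1}. Next,
$$2Nw_\zeta+4\zeta w_{\zeta\zeta}
=\Big(1-\frac\zeta{b^2}\Big)\frac{2N|h_\phi|}\phi
+\frac\zeta{b^2}\,4h_{\phi\phi}$$
is a convex combination of
$$\frac{2N|h_\phi|}\phi=4N(1+\xi)\frac h{\phi^2}\qquad\text{and}\qquad
4h_{\phi\phi}=(24+24\xi+16\xi^2)\frac h{\phi^2}.$$
On the other hand, $\e^{-\xi}\ge1-\xi$ yields
$$h_t+\frac{2h}t+4h^2=4N(\xi^2+2\xi+\e^{-\xi})\frac h{\phi^2}
\ge4N(1+\xi+\xi^2)\frac h{\phi^2}.$$
As $N\ge6$, \eqref{B2} follows. So $w$ is a barrier, and
$w(t,b,0)=Nb^{-2}\e^{-b^2/(4Nt)}$.\smallskip

(b) Let $I(s)=c\int_{-1}^1\e^{sz}(1-z^2)^{(N-3)/2}\,\d z$, normalized by
$I(0)=1$. This function is even, entire and log-convex. On $[0,\infty[$ the
ratio $I'/I$ is increasing with values in $[0,1]$. Integration by parts gives
$I''+\frac{N-1}sI'=I$. Restricting the integral to $z\ge s/(1+s)$, we find
$c_N>0$ with
\begin{equation}\label{I}
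1/I(s)\le c_N(1+s)^{(N-1)/2}\e^{-s},\qquad s\ge0.
\end{equation}
For $\mu>0$ put $\Theta=\e^{\mu^2t}I(\mu\sqrt\zeta)/I(\mu b)$. It is smooth,
it exceeds $1$ where $\zeta=b^2$, and the properties of $I$ give
\begin{gather*}
\Theta_t=2N\Theta_\zeta+4\zeta\Theta_{\zeta\zeta},\qquad\Theta_\zeta\ge0,\\
2\sqrt\zeta\,\Theta_\zeta=\mu\frac{I'}I(\mu\sqrt\zeta)\,\Theta
\le\mu\frac{I'}I(\mu b)\,\Theta=-\Theta_b\le\mu\Theta.
\end{gather*}
Let $\Phi(\theta)=\frac32\theta(1-\theta)^{-2}$ for $0<\theta<1$, and
$\Phi=\infty$ on $[1,\infty[$. On $]0,1[$ we have $\Phi'>0$ and
$$\theta^2\Phi''(\theta)=\frac{(6+3\theta)\theta^2}{(1-\theta)^4}
\le4\Phi(\theta)^2.$$
Therefore $w=\mu^2\Phi(\Theta)$ satisfies \eqref{B1} and
$$2Nw_\zeta+4\zeta w_{\zeta\zeta}-w_t
=4\mu^2\zeta\,\Theta_\zeta^2\,\Phi''(\Theta)
\le\mu^4\Theta^2\Phi''(\Theta)\le4w^2.$$
So it is a barrier as well.\smallskip

(c) Let $a=b_0^2/t_0$ and $\mu=b_0/(2t_0)$. By \eqref{I},
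$$\Theta(t_0,b_0,0)=\frac{\e^{a/4}}{I(a/2)}
\le\theta_0:=c_N(1+a)^{(N-1)/2}\e^{-a/4}.$$
If $\theta_0\le\frac12$, the barrier from (b) is at most
$6\mu^2\theta_0=\frac32a^2\theta_0/b_0^2$ at $(t_0,b_0,0)$. If
$\theta_0>\frac12$, the barrier from (a) is at most $2N\theta_0/b_0^2$ there.
Thus, with $C_N=2Nc_N$, whichever barrier is smaller at this point has the
required property.
\end{proof}

The last lemma is used only for Theorem \ref{T1.3}. It says that a strong drift
beyond a point records the hitting time of that point in the position of the
process. Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on
$]{-\infty},0]$ and $\chi=1$ on $[1,\infty[$.

\begin{lemma}\label{L2.5}
Let $\beta\le0$ be a smooth, bounded, Lipschitz function on $\R$, let $a\in\R$,
and put $\beta^{(n)}(z)=\beta(z)-n\chi(n(a-z))$. For a Brownian motion $W$, let
$$\d X_s=\sqrt2\,\d W_s+\beta(X_s)\,\d s,\qquad
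\d X^n_s=\sqrt2\,\d W_s+\beta^{(n)}(X^n_s)\,\d s,$$
with $X_0=X_0^n=z\in\R$, and let $\tau=\inf\{s\ge0:X_s\le a\}$. Then $X^n=X$ on
$[0,\tau]$, and for every $t>0$,
$$t+X^n_t/n\to t\wedge\tau\quad\text{in probability as }n\to\infty.$$
\end{lemma}

\begin{proof}
The two drifts agree on $[a,\infty[$. This gives the first claim, and the
second one on $\{\tau\ge t\}$. By the strong Markov property at $\tau$, it
remains to show that $X^n_s/n\to-s$ in probability when $z\le a$ and $s>0$. The
comparison theorem for one-dimensional equations gives
$$z+\sqrt2\,W_s-(n+\|\beta\|_\infty)s\le X^n_s\le a+Y^n_s,$$
where $\d Y^n_s=\sqrt2\,\d W_s-n\chi(-nY^n_s)\,\d s$ and $Y_0^n=0$. By scaling,
$Y^n_s/n$ has the law of $Y^1_{n^2s}/n^2$. The scale function of $Y^1$ is finite
at $-\infty$ and infinite at $+\infty$, so $Y^1_s\to-\infty$ almost surely.
Hence the drift of $Y^1$ is eventually $-1$, and $Y^1_s/s\to-1$ almost surely.
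After division by $n$, both bounds therefore tend to $-s$ in probability.
\end{proof}

\section{Harnack inequality on a ball using a two-point maximum principle}
\label{sec:3}

\begin{prop}\label{P3.1}
Assume \eqref{H} for $B=B(o,R)$. Let $\alpha>1$, and put
$$q=\frac\alpha{\alpha-1},\qquad\lambda=\max\Big\{1,\frac1{\sqrt\alpha-1}\Big\}.$$
Let $u,v\ge0$ be $C^{1,2}$ functions on ${]0,T]}\times B$ such that
$$\partial_tu\le Lu,\qquad\partial_tv\ge Lv,\qquad u^\alpha\le v.$$
Then for all $t\in{]0,T]}$ and all $y$ with $b:=R-\lambda\rho(o,y)>0$,
\begin{equation}\label{local}
u(t,o)^\alpha\le v(t,y)\exp\big\{q\rho(o,y)^2\big(\kappa(t)+\cE_N(t,b)\big)\big\}.
\end{equation}
\end{prop}

\begin{proof}
(a) For small $\ee>0$, replace $R,T$ by $R-\ee,T-\ee$, replace $u(t,\cdot)$ by
$(1-\ee)u(t+\ee,\cdot)+\ee$, and do the same with $v$. By convexity of
$s\mapsto s^\alpha$ the hypotheses are preserved, and by continuity
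\eqref{local} passes to the limit $\ee\to0$. We may therefore assume that
$U=\log u$ and $V=\log v$ are continuous on the compact set
$[0,T]\times\bar B$. There $\alpha U\le V$, and on ${]0,T]}\times B$,
\begin{equation}\label{UV}
\partial_tU\le LU+|\nabla U|^2,\qquad\partial_tV\ge LV+|\nabla V|^2.
\end{equation}
For every $K\in\R$, the function $\kappa$ is positive, tends to $\infty$ as
$t\to0$, and satisfies
\begin{equation}\label{kappa}
2\kappa\ge K,\qquad\kappa'+4\kappa^2-2K\kappa=0,\qquad
8\kappa-2K=2K\coth(Kt)\ge\frac2t,
\end{equation}
where $K\coth(Kt)$ means $1/t$ if $K=0$.

Let $w$ be any barrier, and put
$$\Lambda(t,r,\zeta)=\kappa(t)+w(t,R-\lambda r,\zeta),\qquad
\Psi(t,r,\zeta)=qr^2\Lambda(t,r,\zeta).$$
Let $\Omega$ be the relatively open set of all $(t,x,y)\in{]0,T]}\times M^2$
with
$$\rho_o(x)+\lambda\rho(x,y)<R\qquad\text{and}\qquad
\Lambda\big(t,\rho(x,y),\rho_o(x)^2\big)<\infty.$$
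As $\lambda\ge1$, for such points every minimal geodesic between $x$ and $y$
lies in $B$. We claim that for every $\ee>0$,
$$G(t,x,y):=\alpha U(t,x)-V(t,y)-\Psi\big(t,\rho(x,y),\rho_o(x)^2\big)-\ee t\le0
\quad\text{on }\Omega.$$
This implies \eqref{local}: take $x=o$, choose $w$ by Lemma \ref{L2.4}, and let
$\ee\to0$.\smallskip

(b) Suppose that $\sup_\Omega G>0$. Choose a maximizing sequence converging to
some $(t_0,x_0,y_0)\in[0,T]\times\bar B^2$. Since $\Psi\ge0$ and
$\alpha U\le V$, we have $r:=\rho(x_0,y_0)>0$. Since $U$ and $V$ are bounded,
$\Lambda$ is then bounded along the sequence. So $t_0>0$ and, with
$\zeta:=\rho_o(x_0)^2$, continuity gives $w(t_0,R-\lambda r,\zeta)<\infty$. In
particular $\rho_o(x_0)<R-\lambda r$. Thus $(t_0,x_0,y_0)$ belongs to $\Omega$
and maximizes $G$.

From now on $\Psi$, $\Lambda$, $w$ and their derivatives are evaluated at the
point determined by $(t_0,r,\zeta)$. Likewise, $U$ is evaluated at $(t_0,x_0)$
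and $V$ at $(t_0,y_0)$. Put $J=2\sqrt\zeta\,\Psi_\zeta\ge0$. By \eqref{B1},
\begin{equation}\label{Psir}
\Psi_r=2qr\Lambda-\lambda qr^2w_b\ge2qr\Lambda+\lambda J.
\end{equation}
Also by \eqref{B1}, $\Psi$ is non-decreasing in its last two variables near
this point. Hence, with $\psi$ and $\ell$ from Lemmas \ref{L2.2} and
\ref{L2.3}, the function
$$\alpha U(t,x)-V(t,y)-\Psi\big(t,\ell(x,y),\psi(x)\big)-\ee t$$
has a local maximum at $(t_0,x_0,y_0)$ relative to ${]0,T]}\times M^2$. Its
spatial gradients vanish there and its time derivative is non-negative.
Therefore
\begin{equation}\label{first}
\alpha|\nabla U|\le\Psi_r+J,\qquad|\nabla V|=\Psi_r,\qquad
\ee\le\alpha\,\partial_tU-\partial_tV-\Psi_t.
\end{equation}
Now apply $\mathcal A$. Because $(\ell\circ c_i)'(0)=0$, no term with
$\Psi_{rr}$ or $\Psi_{r\zeta}$ appears, and we obtain
$$\alpha LU-LV\le\Psi_r\,\mathcal A\ell+\Psi_\zeta\,L\psi(x_0)
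+\Psi_{\zeta\zeta}|\nabla\psi|^2(x_0).$$
Letting $\eta\to0$ in Lemma \ref{L2.2} yields
\begin{equation}\label{second}
\alpha LU-LV\le Kr\Psi_r+2N\Psi_\zeta+4\zeta\Psi_{\zeta\zeta}.
\end{equation}

(c) The critical value of $\lambda$ enters here. Since
$(\sqrt\alpha-1)\lambda\ge1$, inequality \eqref{Psir} gives
$(\sqrt\alpha-1)\Psi_r-J\ge2(\sqrt\alpha-1)qr\Lambda$. So by \eqref{first},
\begin{equation}\label{key}
\begin{split}
|\nabla V|^2-\alpha|\nabla U|^2&\ge\Psi_r^2-\frac{(\Psi_r+J)^2}\alpha\\
&=\frac1\alpha\big((\sqrt\alpha-1)\Psi_r-J\big)\big((\sqrt\alpha+1)\Psi_r+J\big)\\
&\ge\frac{\alpha-1}\alpha\,2qr\Lambda\Psi_r=2r\Lambda\Psi_r.
\end{split}
\end{equation}
We combine \eqref{UV}, \eqref{first}, \eqref{second} and \eqref{key}. Using
$2\Lambda\ge K$ and $r\Psi_r\ge2qr^2\Lambda$, and then \eqref{kappa}, we get
\begin{align*}
\ee&\le2N\Psi_\zeta+4\zeta\Psi_{\zeta\zeta}-\Psi_t-(2\Lambda-K)\,r\Psi_r\\
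&\le qr^2\big\{2Nw_\zeta+4\zeta w_{\zeta\zeta}
-\Lambda_t-4\Lambda^2+2K\Lambda\big\}\\
&=qr^2\big\{2Nw_\zeta+4\zeta w_{\zeta\zeta}-w_t-4w^2-(8\kappa-2K)w\big\}.
\end{align*}
By \eqref{kappa} and \eqref{B2} the last expression is non-positive. This
contradicts $\ee>0$ and proves the claim.
\end{proof}

\section{Proof of Theorems \ref{T1.1}, \ref{T1.2} and \ref{T1.3}}
\label{sec:4}

By interior parabolic regularity, for bounded measurable $f$ the function
$P_tf$ is a $C^{1,2}$ solution of $\partial_tu=Lu$ on ${]0,\infty[}\times M$.

\begin{proof}[Proof of Theorem \ref{T1.2}]
Since $P_t1\le1$, H\"older's inequality gives $(P_tf)^\alpha\le P_tf^\alpha$.
So \eqref{harnack} is Proposition \ref{P3.1} for $o=x$, $u=P_tf$ and
$v=P_tf^\alpha$.

For \eqref{logH}, take $\alpha\ge4$, so that $\lambda=1$, and put
$$u=P_tf^{1/\alpha}+1-P_t1,\qquad v=P_tf+1-P_t1.$$
Both are non-negative solutions, and $u^\alpha\le v$ by Jensen's inequality. As
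$\alpha\to\infty$, we have $q\to1$ and
$u^\alpha=(1+P_t(f^{1/\alpha}-1))^\alpha\to\exp(P_t\log f)$. Hence \eqref{logH}
is the limit of \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.1}]
If $P_tf(x)=0$, then $x$ minimizes $P_tf$ and both sides of \eqref{grad}
vanish. Assume $P_tf(x)>0$. For a unit vector $e\in T_xM$ and small $s>0$, put
$y_s=\exp_x(se)$ and $\alpha_s=1+\delta s$. The corresponding value of $b$ is
$$b_s=R-\frac s{\sqrt{1+\delta s}-1}\longrightarrow R-\frac2\delta>0
\qquad(s\to0).$$
Thus \eqref{harnack} applies for small $s$ and gives
\begin{equation}\label{diff}
(1+\delta s)\log P_tf(x)-\log P_tf^{1+\delta s}(y_s)
\le\frac{s(1+\delta s)}\delta\big(\kappa(t)+\cE_N(t,b_s)\big).
\end{equation}
Since $f$ is bounded, $f^{1+\delta s}=f+\delta sf\log f+O(s^2)$ uniformly on
$M$. As $P_t(f\log f)$ is continuous, it follows that
$$P_tf^{1+\delta s}(y_s)=P_tf(x)+s\langle\nabla P_tf(x),e\rangle
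+\delta sP_t(f\log f)(x)+o(s).$$
Dividing \eqref{diff} by $s$ and letting $s\to0$, we obtain
$$\frac{-\langle\nabla P_tf(x),e\rangle-\delta\Ent_tf(x)}{P_tf(x)}
\le\frac{\kappa(t)+\cE_N(t,R-2/\delta)}\delta.$$
The supremum over $e$ gives \eqref{grad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.3}]
(a) For a smooth function $\beta$ on $\R$, let $M_\beta$ be $\R\times\R^{d-1}$
with the metric
$$\d z^2+\exp\Big\{\frac2{d-1}\int_0^z\beta(s)\,\d s\Big\}\,|\d\theta|^2.$$
This metric is complete, since $z$ is $1$-Lipschitz and the metric is comparable
to the Euclidean one on each slab $\{|z|\le c\}$. We write $z$ also for the
point $(z,0)$; then $\rho(z,z')=|z-z'|$. On functions of $z$ the Laplacian is
$\partial_z^2+\beta\partial_z$. The $\theta$-component of the diffusion is a
time-changed Euclidean Brownian motion and does not explode before the
$z$-component. So on functions of $z$ the heat semigroup of $M_\beta$ is the
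minimal semigroup of $\partial_z^2+\beta\partial_z$.

In steps (a)--(d) we use Lemma \ref{L2.5} with $\beta=0$ and $a=0$. Let $P^n_t$
be the heat semigroup of $M_{\beta^{(n)}}$. This manifold is Euclidean on
$\{z\ge0\}$, so with $x=R$ it belongs to $\mathscr M$. From a starting point
$z>0$, the time $\tau$ has density
$$k_z(s)=\frac z{\sqrt{4\pi s^3}}\,\e^{-z^2/(4s)}.$$
For continuous $g$ with compact support in $]0,t[$, put $f_n(z)=g(t+z/n)$. By
Lemma~\ref{L2.5},
\begin{equation}\label{limit}
\lim_{n\to\infty}P^n_tf_n(z)=\int_0^tgk_z\,\d s\quad(z>0),\qquad
\lim_{n\to\infty}P^n_tf_n(z)=0\quad(z\le0).
\end{equation}
For $g\ge0$ this applies also to $g^\alpha$ and $g\log g$. The functions
$P^n_sf_n(z)$ are uniformly bounded solutions of the ordinary heat equation in
$\{s>0,\,z>0\}$. By interior estimates, their $z$-derivatives at $(t,R)$
converge as well.

In (b) and (c), $\eta$ is a non-zero continuous function with compact support
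in $]0,t[$ and $0\le\eta\le1$, and we write $m=\int_0^tgk_R\,\d s$.\smallskip

(b) To prove (1), let
$\varphi(s)=-\partial_z\log k_z(s)|_{z=R}=\frac R{2s}-\frac1R$ and
$g=\eta\,\e^{\varphi/\delta}$. Apply the assumed inequality to $f_n$ and let
$n\to\infty$:
$$\int_0^tg\varphi k_R\,\d s\le\delta\int_0^t(g\log g)k_R\,\d s
-\delta m\log m+Cm.$$
Since $\delta g\log g\le g\varphi$, this gives $m\le\e^{C/\delta}$. Letting
$\eta\uparrow1$, we find
$$\int_0^ts^{-3/2}\exp\Big\{\frac R{2\delta s}-\frac{R^2}{4s}\Big\}\d s<\infty,$$
which forces $\delta>2/R$.\smallskip

(c) To prove (2), first take $y=R-r$ and $g=\eta$. If $r\ge R$, then
\eqref{limit} gives $m^\alpha\le0$, which is false. So $r<R$. Next take
$y=R+r$ and $g=\eta\,(k_R/k_{R+r})^{1/(\alpha-1)}$. Then
$g^\alpha k_{R+r}\le gk_R$, so \eqref{limit} gives $m^\alpha\le Cm$. Letting
$\eta\uparrow1$, we find
$$\int_0^ts^{-3/2}\exp\Big\{\frac{(R+r)^2-\alpha R^2}{4(\alpha-1)s}\Big\}\d s
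<\infty,$$
which forces $\alpha>(1+r/R)^2$.\smallskip

(d) To prove (3), note that $P^n_t1=1$. Apply the assumed inequality to
$1+\ee f$ with $\delta=c/\ee$, let $\ee\to0$, and minimize over $c>0$. This
yields
$$|\nabla P^n_tf|^2(R)\le2\Big(\frac1{4t}+C\Big)
\big(P^n_tf^2-(P^n_tf)^2\big)(R).$$
Take $f(z)=z^+\wedge j$ with $j>0$. For $z>0$, Lemma \ref{L2.5} gives
$P^n_tf(z)\to\EE^zf(X_{t\wedge\tau})$, and similarly for $f^2$. The derivatives
converge as in (a). Now let $j\to\infty$. Then $\EE^zf(X_{t\wedge\tau})\to z$,
and the explicit Dirichlet kernel of the half-line shows that the derivative
tends to $1$. The variance tends to that of $X_{t\wedge\tau}$, which is
$2\EE^R[t\wedge\tau]$. Hence
\begin{equation}\label{lower}
\frac1{4t}+C\ge\frac1{4\,\EE^R[t\wedge\tau]}
\ge\frac1{4t}+\frac{\EE^R(t-\tau)^+}{4t^2}.
\end{equation}
Since $\PP^R\{\tau\le s\}=\erfc(R/(2\sqrt s))$, assertion (3) follows.\smallskip

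(e) To prove (4), take $x=1$ and $y=2$. We construct drifts $\beta_j$ and points
$a_j$ inductively, starting from $\beta_0=0$ and $a_1=0$. Suppose that
$a_j\le0$ and a smooth, bounded, Lipschitz $\beta_{j-1}\le0$ are given. Let
$\tau$ be as in Lemma \ref{L2.5} for $\beta=\beta_{j-1}$ and $a=a_j$. For
$z>a_j$ and small $s$,
$$\erfc\Big(\frac{z-a_j}{2\sqrt s}\Big)\le\PP^z\{\tau\le s\}
\le\erfc\Big(\frac{z-a_j-s\|\beta_{j-1}\|_\infty}{2\sqrt s}\Big),$$
so $4s\log\PP^z\{\tau\le s\}\to-(z-a_j)^2$ as $s\to0$. Put
$\alpha_j=(2-a_j)/(1-a_j)$. Then $\alpha_j(1-a_j)^2<(2-a_j)^2$, so for some
$s<t$,
$$\PP^1\{\tau\le s\}^{\alpha_j}>\omega(\alpha_j)\,\PP^2\{\tau\le s\}.$$
Approximating $1_{]-\infty,s]}$ from above, we find a bounded continuous
$g\ge0$ with
$(\EE^1g(t\wedge\tau))^{\alpha_j}>\omega(\alpha_j)\,\EE^2g^{\alpha_j}(t\wedge\tau)$.
Put $\beta_j=\beta_{j-1}^{(n)}$ and $f_j(z)=g(t+z/n)$. By Lemma \ref{L2.5}, we
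can fix $n$ so large that on $M_{\beta_j}$,
\begin{equation}\label{strict}
(P_tf_j(1))^{\alpha_j}>\omega(\alpha_j)\,P_tf_j^{\alpha_j}(2).
\end{equation}
The probability that the diffusion with drift $\beta_j$, started at $1$ or $2$,
reaches a level $a$ by time $t$ tends to $0$ as $a\to-\infty$. So we can choose
$a_{j+1}\le a_j-1$ such that \eqref{strict} holds on $M_\beta$ for every smooth
$\beta$ equal to $\beta_j$ on $[a_{j+1},\infty[$. This completes the induction.

The limit $\beta=\lim\beta_j$ is smooth and equals $\beta_j$ on
$[a_{j+1},\infty[$ for each $j$. Thus \eqref{strict} holds on $M_\beta$ for all
$j$. Finally, $\alpha_j\downarrow1$ because $a_j\downarrow-\infty$.
\end{proof}

\section{Appendix}
\label{sec:5}

For $Z=0$, $K\ge0$ and a solution $0<u\le A$ of the heat equation on a ball of
radius $R$, Souplet and Zhang \cite{SZ} bound $|\nabla\log u|$ at the centre by
$c(d)(R^{-1}+t^{-1/2}+\sqrt K)(1+\log(A/u))$. This estimate is an input of
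\cite{ATW09}; a variant involving $\inf u$ is given in \cite{DD}. Here a version
with sharp leading coefficient follows from Proposition \ref{P3.1}.

\begin{thm}\label{TA}
Assume \eqref{H}, and let $0<u\le A$ be a $C^{1,2}$ solution of
$\partial_tu=Lu$ on ${]0,t]}\times B(x,R)$. Then, with $H=\log(A/u(t,x))$,
\begin{equation}\label{SZ}
|\nabla\log u|(t,x)\le\frac{2H}R+\frac{3N^{1/3}H^{2/3}}R
+2\sqrt{\Big(\kappa(t)+\frac N{R^2}\Big)H}.
\end{equation}
The coefficient $2$ of $H/R$ cannot be lowered.
\end{thm}

\begin{proof}
We may assume $A=1$. We may also assume $H>0$, since otherwise $x$ maximizes
$u(t,\cdot)$. As $u^\alpha\le u$, Proposition \ref{P3.1} applies with $v=u$.
Differentiating as in the proof of Theorem \ref{T1.1} and using
$\cE_N(t,b)\le N/b^2$, we obtain
$$|\nabla\log u|(t,x)\le\delta H+\frac{\kappa(t)}\delta
+\frac N{\delta(R-2/\delta)^2},\qquad\delta>\frac2R.$$
For $\delta=2/R+\eta$ the right-hand side is at most
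$$\frac{2H}R+\eta H+\frac{\kappa(t)+N/R^2}\eta+\frac{2N}{R^3\eta^2}.$$
The choice $\eta=\sqrt{(\kappa(t)+N/R^2)/H}+(N/H)^{1/3}/R$ gives \eqref{SZ}.

For the last assertion, take the Euclidean ball of radius $R$ around
$x=(R,0,\dots,0)$. On it, let $u(t,z)=\ee$ for $t\le1$ and
$u(t,z)=\ee+\erfc(z_1/(2\sqrt{t-1}))$ for $t>1$. This is a smooth solution
bounded by $A=1+\ee$. At time $t=1+s$, let first $\ee\to0$ and then $s\to0$.
Then $H\sim R^2/(4s)$ and $|\nabla\log u|\sim R/(2s)\sim2H/R$, while the last
two terms of \eqref{SZ} are $o(H)$.
\end{proof}

If $Z=0$ and $\Ric\ge-K$ on all of $M$, the Laplacian comparison theorem allows
$N=6\vee(d+R\sqrt{(d-1)K^+})$. For a global solution $0<u\le A$, letting
$R\to\infty$ in \eqref{SZ} then gives
$|\nabla\log u|^2\le4\kappa(t)\log(A/u)$. So \eqref{SZ} also contains
Hamilton's estimate~\cite{Ha}.

\end{document}
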